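# Backward SDEs with constrained jumps and a DiPerna–Lions theory for Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasi-variational inequalities (QVIs) and Hamilton–Jacobi–Bellman (HJB) equations whose drift has bounded variation and whose volatility lies in $W^{1,2}$ and may degenerate. Under bounds on the divergences, and for merely measurable data, the minimal solution of the backward SDE with constrained jumps is given by the minimal distributional supersolution of the QVI. For the HJB equation, this function depends only on the Hamiltonian, is the unique weak solution in a local sense, and is the value of the control problem over all controls that do not concentrate the state. Viscosity solutions cannot play this role: there are divergence-free coefficients in every $W^{1,p}$, $p<\infty$, for which the HJB equation has a continuum of continuous viscosity solutions.

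## 1. Introduction and summary

This paper concerns the parabolic QVI
$$\min\Big[-\partial_tv-\mathcal Lv-f(\cdot,v,\sigma^\top Dv),\ \inf_{e\in E}h(\mathcal H^ev-v,e)\Big]=0\tag{1.1}$$
and the HJB equation
$$-\partial_tv-\sup_{a\in A}\big[\mathcal L^av+f(\cdot,a)\big]=0,\tag{1.2}$$
both with terminal data $g$ at time $T$. The operator $\mathcal Lv=b\cdot Dv+\frac12\operatorname{tr}(\sigma\sigma^\top D^2v)$ may be degenerate, and in (1.2) its coefficients depend on the action $a$. The nonlocal term $\mathcal H^ev$ is the value after an impulse $e$ plus the gain from that impulse. These are the dynamic programming equations of impulse control [5] and of continuous control.

Kharroubi, Ma, Pham and Zhang [19] represented the solution of (1.1) by drawing the impulses from a Poisson measure and taking the minimal solution of a backward SDE (BSDE) with a constraint on its jumps. Kharroubi and Pham [20] treated (1.2) by randomizing the action in the same way. Both papers assume that $b$ and $\sigma$ are Lipschitz and identify the solution in the viscosity sense.

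Linear equations need much less. By the work of DiPerna and Lions [13] and of Ambrosio [2], a Sobolev or BV vector field with bounded divergence has a unique flow, defined almost everywhere, and a well-posed transport equation. This is the regularity available for many velocity fields in fluid mechanics and kinetic theory. We ask whether (1.1) and (1.2) have a theory at the same level.

There is a basic obstruction. The linear theory ignores null sets, which is legitimate because the flow cannot concentrate mass. A controller can concentrate mass, even if every available field is incompressible. We shall see that this destroys both the uniqueness of viscosity solutions and the convergence of smooth approximations.

The constrained BSDE escapes the obstruction, because its forward process is uncontrolled and control enters only through absolutely continuous changes of measure. We take $b\in BV$ and $\sigma\in W^{1,2}$, with bounds on their divergences, and prove the following.

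* The penalized equations are well posed and stable. Their solutions increase to the minimal distributional supersolution $v$ of (1.1), and $v$ gives the minimal solution of the constrained BSDE (Theorems 4.1 and 4.2). The data need only be measurable in the state, and no convexity or strict supersolution is required.
* For (1.2), $v$ is determined by the Hamiltonian and is the value of the control problem over all *regular* controls (Theorem 5.1). These include every control whose state has bounded densities, however rough the feedback. Moreover, $v$ is the only supersolution that cannot be lowered locally (Theorem 5.2).
* Viscosity solutions need not be unique. The control representation also fails if one admits densities lying in every $L^p$, $p<\infty$, or if BV is replaced by $\bigcap_{s<1}W^{s,1}$ (Theorem 6.1).

In the last example each linear equation is well posed, so Theorem 5.1 is not a formal consequence of linear well-posedness. What it needs is one smoothing of a supersolution that works for all actions at once. We obtain this by applying Alberti's rank-one theorem jointly to the whole family of drifts. Their singular parts then have a common normal direction, which determines the mollifier.

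We work on the torus and with bounded data. Solutions are defined almost everywhere. The stability of $v$ is one-sided, and Theorem 6.1 shows that it cannot be two-sided.

The linear theory has been extended to diffusions in [15, 16, 21, 25, 26], among other papers. We use the commutator method of [13], the condition $\sigma^\top Dv\in L^2$ of Le Bris and Lions [21], and the anisotropic kernels of Bouchut [7] and Ambrosio [2]. For regular coefficients, the description of a value function as an extremal solution of distributional inequalities is classical [22], and so is duality with smooth functions [17]. Sobolev solutions were related to BSDEs with smooth forward coefficients in [3, 23]. The results known to us on HJB equations with irregular coefficients rely on nondegenerate noise [4, 10, 11, 14] or, at first order, on coercivity [8]. We assume neither.

Section 2 sets up the problem, and Section 3 proves the smoothing result. Section 4 treats the QVI by penalization, Section 5 the HJB equation, and Section 6 the counterexamples.

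## 2. QVIs with weakly differentiable coefficients

### 2.1. General formulation

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and let $A$ be a compact metric space. For the impulse problem of [19], $A$ is a single point. The coefficients $b:\mathbb T^d\times A\to\mathbb R^d$ and $\sigma:\mathbb T^d\times A\to\mathbb R^{d\times d}$ are bounded, Borel, and continuous in $a$. We write $\sigma_k$ for the columns of $\sigma$. The operators $D$ and $\operatorname{div}$ act in $x$. We assume the following.

**(A1)** There is a finite measure $\varpi$ on $\mathbb T^d$ such that $|Db(\cdot,a)|\le\varpi$ for all $a$.

**(A2)** There are $a_1,\dots,a_N\in A$ such that $\Sigma=(\sigma(\cdot,a_1),\dots,\sigma(\cdot,a_N))\in W^{1,2}$ and $\sigma(x,a)=\Sigma(x)\theta(x,a)$, where $\theta$ is bounded, Borel, and Lipschitz in $x$ uniformly in $a$.

**(A3)** The distributions
$$q_k=\operatorname{div}\sigma_k,\qquad \kappa=-\operatorname{div}b+\tfrac12\sum_k\big(\operatorname{tr}[(D\sigma_k)^2]-q_k^2\big)$$
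are bounded functions, uniformly in $a$.

**Remark 2.1.** Condition (A2) holds if the maps $\sigma(\cdot,a)$ span a finite-dimensional subspace of $W^{1,2}$. When $A$ is a point, all Lipschitz coefficients satisfy (A1)–(A3). When $\sigma=0$, (A3) says that $\operatorname{div}b$ is bounded.

Fix a probability $\lambda_0$ on $A$ that has full support and charges $a_1,\dots,a_N$. Put $S=\mathbb T^d\times A$, $m=dx\otimes\lambda_0$ and $Q=(0,T)\times S$, and write $\mathbf x=(x,a)$. Let $\lambda$ be a finite measure on a compact metric space $E$. The remaining data are Borel and are as follows.

(i) The impulse map $\Gamma:S\times E\to S$ satisfies
$$\int_S\int_E\varphi(\Gamma(\mathbf x,e))\,\lambda(de)\,m(d\mathbf x)\le C_\Gamma\int_S\varphi\,dm\qquad\text{for all }\varphi\ge0.\tag{2.1}$$

(ii) The functions $g(\mathbf x)$, $f(\mathbf x,y,z)$ and $c(\mathbf x,y,z,e)$ are bounded, and the last two are uniformly Lipschitz in $(y,z)$.

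(iii) The constraint function $h(u,e)$ is nonincreasing and uniformly Lipschitz in $u$, and $h(0,\cdot)$ is bounded.

### 2.2. Weak supersolutions

Set $\beta=b+\frac12\sum_k(q_k\sigma_k-D\sigma_k\,\sigma_k)$, which is bounded in $L^2(\mathbb T^d)$ uniformly in $a$. Approximating $\sigma$ in $W^{1,2}$ shows that $\operatorname{div}\beta=-\kappa$. For smooth $\varphi$,
$$\mathcal L\varphi=\tfrac12\operatorname{div}(\sigma\sigma^\top D\varphi)+\beta\cdot D\varphi-q\cdot\sigma^\top D\varphi,\tag{2.2}$$
and therefore
$$\int\mathcal L\varphi\,dx=\int(\kappa\varphi-q\cdot\sigma^\top D\varphi)\,dx.\tag{2.3}$$

For bounded $w$, let $\nabla_\sigma w$ be the distribution with components $\operatorname{div}(\sigma_kw)-q_kw$. Let $\mathcal W$ be the space of $w\in L^\infty(Q)$ with $\nabla_\sigma w\in L^2(Q)$. We extend (2.2) to $\mathcal W$ by
$$\mathcal Lw=\tfrac12\operatorname{div}(\sigma\nabla_\sigma w)+\operatorname{div}(\beta w)+\kappa w-q\cdot\nabla_\sigma w.$$
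One more integration by parts gives
$$\langle\mathcal Lw,\varphi\rangle=\int w\Big[\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\varphi)+\Big(\sum_kD\sigma_k\,\sigma_k-b\Big)\cdot D\varphi+\kappa\varphi\Big]dx-\int q\cdot\nabla_\sigma w\;\varphi\,dx.\tag{2.4}$$

**Definition 2.1.** Let $F\in L^1(Q)$ and $G\in L^\infty(S)$. A function $w\in\mathcal W$ is an *$(F,G)$-supersolution* if, for $\lambda_0$-a.e. $a$ and every nonnegative $\varphi\in C_c^\infty((0,T]\times\mathbb T^d)$,
$$\int_0^T\Big(\int w\,\partial_t\varphi\,dx-\langle\mathcal Lw,\varphi\rangle\Big)dt\ \ge\ \int_0^T\!\!\int F\varphi\,dx\,dt+\int G\varphi(T)\,dx.\tag{2.5}$$
Subsolutions and solutions are defined with $\le$ and $=$.

By (2.5), $t\mapsto\int w(t)\psi\,dx$ is essentially of bounded variation for every smooth $\psi$. Hence $w(t)$ has an essential weak-$*$ limit $w(0)$ as $t\downarrow0$. Taking $\psi=1$ gives, for a.e. $t$,
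$$\int w(0)\,dm\ge\int w(t)\,dm+\int_0^t\!\!\int(F+\kappa w-q\cdot\nabla_\sigma w)\,dm\,ds.\tag{2.6}$$

**Definition 2.2.** Put $\mathcal H^ew=w(t,\Gamma(\mathbf x,e))+c(\mathbf x,w,\nabla_\sigma w,e)$. A function $w\in\mathcal W$ is a *weak supersolution* of (1.1) if it is an $(f(\cdot,w,\nabla_\sigma w),g)$-supersolution and $h(\mathcal H^ew-w,e)\ge0$ a.e. on $Q\times E$.

As in [19], we need the constraint to be feasible.

**(A4)** There exists a weak supersolution of (1.1).

If $h(u,e)=-u$ and $c\le0$, then $\|g\|_\infty+(T-t)\|f\|_\infty$ is one.

### 2.3. The forward process and the BSDE

Let $W$ be a Brownian motion and $\mu$ a Poisson measure with intensity $\lambda(de)dt$, both relative to a filtration satisfying the usual conditions. The forward process $\mathbf X=(X,I)$ solves
$$dX_t=b(\mathbf X_t)dt+\sigma(\mathbf X_t)dW_t,\qquad dI_t=0\tag{2.7}$$
between the atoms of $\mu$. At an atom $(t,e)$ it jumps to $\Gamma(\mathbf X_{t-},e)$.

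**Definition 2.3.** An $S$-valued process is *regular* if its laws at times $0$ and $T$ are absolutely continuous with respect to $m$, and $\int_0^Tr(t,\mathbf X_t)dt<\infty$ a.s. for every integrable Borel function $r:Q\to[0,\infty]$. For $\mathbb T^d$-valued processes, $m$ is replaced by Lebesgue measure.

This notion is modelled on Fuglede's exceptional families of curves [18]. A process with uniformly bounded densities is regular, and regularity survives absolutely continuous changes of probability. A regular process spends no time in a given null subset of $Q$. Passing to summable subsequences shows that
$$r_j\to0\text{ in }L^1(Q)\quad\Longrightarrow\quad\int_0^T|r_j(t,\mathbf X_t)|\,dt\to0\text{ in probability}.\tag{2.8}$$

**Lemma 2.1.** *Equation (2.7) has a regular weak solution with initial law $m$.*

*Proof.* First omit the jumps and replace $b$ by $b'=b+\sigma q$. By (2.3), the adjoint of the corresponding generator maps $1$ to $\kappa$. Mollify $b'$ and $\sigma\sigma^\top$ in $x$ and add $j^{-1}\Delta$. By the maximum principle, the resulting diffusions started from $m$ have densities at most $e^{t\|\kappa\|_\infty}$. Their laws are tight, and any limit has the same bound.

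The limit solves the martingale problem. Indeed, the coefficients converge in $L^1(m)$, and the density bound allows us to replace them by continuous functions that are close in $L^1(m)$. Disintegration now gives a measurable family of weak solutions from $m$-a.e. starting point.

Concatenate these solutions at the atoms of an independent Poisson measure. By (2.1) and induction, the law of $\mathbf X_t$ restricted to the event of exactly $j$ jumps is at most $e^{t\|\kappa\|_\infty}(C_\Gamma t)^j\,m/j!$. So the restarting points avoid the exceptional set, and $\mathbf X$ has bounded densities. Since $q$ is bounded, Girsanov's theorem removes the drift $\sigma q$. This preserves regularity, the initial law and the compensator of $\mu$. ∎

Given a regular solution, the BSDE of [19] is
$$\begin{aligned}Y_t={}&g(\mathbf X_T)+\int_t^Tf(\mathbf X_s,Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_s\cdot dW_s\\&-\int_t^T\!\!\int_E\big(U_s(e)-c(\mathbf X_{s-},Y_{s-},Z_s,e)\big)\mu(ds,de),\end{aligned}\tag{2.9}$$
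with the constraint
$$h(U_t(e),e)\ge0\qquad d\mathbf P\otimes dt\otimes\lambda(de)\text{-a.e.}\tag{2.10}$$
Here $Y$ and $K$ are adapted and càdlàg with square-integrable suprema, $K$ is nondecreasing with $K_0=0$, and $Z$ and $U$ are predictable and square integrable. A solution is *minimal* if its first component lies below that of every other solution.

## 3. Smoothing of supersolutions

We treat two cases together. In the *general case*, $\|r\|_*$ denotes the norm of $L^1(Q)$. In the *uniform case*, $w$ does not depend on $a$, and
$$\|r\|_*=\int_0^T\!\!\int\operatorname*{ess\,sup}_{a}|r(t,x,a)|\,dx\,dt.$$
A *kernel* is a nonnegative $\rho\in C_c^\infty(\mathbb R^d)$ of integral one. We write $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$.

### 3.1. A commutator estimate for all actions at once

We use Alberti's theorem [1]: for a vector-valued BV function $u$, the density of the singular part $D^su$ with respect to $|D^su|$ has rank one $|D^su|$-a.e.

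**Lemma 3.1.** *Let $w\in\mathcal W$ and $\eta>0$. There are finitely many kernels $\rho^l$ and a smooth partition of unity $(\chi_l)$ on $\mathbb T^d$ such that the operators $J_\varepsilon u=\sum_l\chi_l\,(u*\rho^l_\varepsilon)$ satisfy*
$$\sigma^\top DJ_\varepsilon w\to\nabla_\sigma w\ \text{ in }L^2(Q),\qquad\limsup_{\varepsilon\to0}\|\mathcal LJ_\varepsilon w-J_\varepsilon\mathcal Lw\|_*\le\eta.$$

*Proof.* **1. The commutators.** Fix a kernel $\rho$, and write $u_\varepsilon=u*\rho_\varepsilon$ and $z=\nabla_\sigma w$. With $y=x-\varepsilon\xi$, put
$$\bar u=u(y)-u(x),\qquad\delta u=\frac{u(x)-u(y)}{\varepsilon},\qquad M_k=\delta\sigma_k\cdot D\rho(\xi)+q_k(y)\rho(\xi).$$
Then $\int M_k\,d\xi=0$, and the definition of $z$ gives
$$\sigma_k\cdot Dw_\varepsilon-(z_k)_\varepsilon=\int\bar w\,M_k\,d\xi.\tag{3.1}$$
We claim that
$$\begin{aligned}\mathcal Lw_\varepsilon-(\mathcal Lw)_\varepsilon={}&\int\bar w\;\delta b\cdot D\rho\,d\xi+\sum_k\int\bar z_kM_k\,d\xi\\&+\int\bar w\Big[\sum_k\Big(\tfrac12\langle D^2\rho\,\delta\sigma_k,\delta\sigma_k\rangle+q_k(y)\,\delta\sigma_k\cdot D\rho\Big)-\kappa(y)\rho\Big]d\xi.\end{aligned}\tag{3.2}$$

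Both sides are unchanged when a constant is added to $w$, so we may replace $w$ by $\bar w$. Apply (2.4) with $\varphi=\rho_\varepsilon(x-\cdot)$. In the difference of the second-order terms, substitute $\sigma_k(x)=\sigma_k(y)+\varepsilon\,\delta\sigma_k$. The quadratic term is the one displayed in (3.2). The cross term and the term containing $D\sigma_k\,\sigma_k$ add up to
$$-\int\bar w\;\sigma_k\cdot D\psi_k\,dy,\qquad\psi_k(y)=(\sigma_k(x)-\sigma_k(y))\cdot D\rho_\varepsilon(x-y).$$
Since $\psi_k\in W^{1,2}$, this equals $\int(z_k+q_k\bar w)\psi_k\,dy$. Adding the remaining term $(q_kz_k)_\varepsilon$ and using $\int M_k\,d\xi=0$ proves (3.2).

By (A2), $|D\sigma(\cdot,a)|\le\gamma_2$ for some $\gamma_2\in L^2$ independent of $a$. Hence
$$|\delta\sigma|\le|\xi|\int_0^1\gamma_2(x-s\varepsilon\xi)\,ds,$$
and the right side converges in $L^2$. Moreover, $\bar w$ is bounded and tends to zero in measure, and $\bar z\to0$ in $L^2$.

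In the uniform case, $z=\theta^\top\zeta$, where $\zeta=(z(\cdot,a_i))_{i\le N}$ is square integrable because $\lambda_0$ charges the $a_i$. Thus $\operatorname{ess\,sup}_a|\bar z|\to0$ in $L^2$ as well.

Consequently $\sigma^\top Dw_\varepsilon-z\to0$ in $L^2$, with the supremum over $a$ inside the norm in the uniform case. Also, every term on the right of (3.2) except the first tends to zero in $\|\cdot\|_*$.

**2. The drift term.** Decompose $\varpi=\gamma_1dx+\varpi^s$ with $\varpi^s$ singular, and let $A_0\subset A$ be countable and dense. For $a\in A_0$, write $D^sb(\cdot,a)=B_a\varpi^s$ with $|B_a|\le1$.

Apply Alberti's theorem to each finite tuple of the fields $b(\cdot,a)$, $a\in A_0$. It shows that, at $\varpi^s$-a.e. $x$, the rows of all the matrices $B_a(x)$ are multiples of a single unit vector $\mathbf n(x)$, which can be chosen Borel. Thus $B_a=u_a\otimes\mathbf n$. By (A2) and (A3), $\operatorname{div}b\in L^1$, so $u_a\cdot\mathbf n=0$.

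Let $\Pi_{\mathbf n}$ be the projection onto $\mathbf n^\perp$. For $\xi,p\in\mathbb R^d$ we obtain the inequality of measures
$$|\langle Db(\cdot,a)\xi,p\rangle|\le|\xi||p|\,\gamma_1dx+|\xi\cdot\mathbf n|\,|\Pi_{\mathbf n}p|\,\varpi^s,\tag{3.3}$$
whose right side does not depend on $a$.

The measure $(\delta b\cdot p)\,dx$ is the average of the translates of $\langle Db\,\xi,p\rangle$ by $s\varepsilon\xi$, $0\le s\le1$. So $\sup_a|\delta b\cdot p|\,dx$ is bounded by the same average of the right side of (3.3). Here the supremum over $A_0$ equals that over $A$, by continuity. Take $p=D\rho(\xi)$. After multiplication by $|\bar w|$, the part coming from $\gamma_1$ tends to zero in $L^1$. For the singular part we use $|\bar w|\le2\|w\|_\infty$. It follows that, for every continuous $\chi\ge0$,
$$\limsup_{\varepsilon\to0}\big\|\chi\,(\mathcal Lw_\varepsilon-(\mathcal Lw)_\varepsilon)\big\|_*\le2T\|w\|_\infty\int\chi\,\Lambda(\mathbf n,\rho)\,d\varpi^s,\tag{3.4}$$
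where $\Lambda(\mathbf n,\rho)=\int|\xi\cdot\mathbf n|\,|\Pi_{\mathbf n}D\rho|\,d\xi$.

**3. Choice of the kernels.** Compressing $\rho$ by a factor $\tau$ in the direction $\mathbf n$ multiplies $\Lambda(\mathbf n,\rho)$ by $\tau$. Also, $\Lambda$ is continuous in $\mathbf n$. Given $\eta'>0$, compactness of the sphere therefore provides finitely many kernels with $\min_l\Lambda(\cdot,\rho^l)<\eta'$.

Split $\mathbb T^d$ into Borel sets on which $\Lambda(\mathbf n(x),\rho^l)<\eta'$. Choose compact subsets of these sets that carry nearly all of $\varpi^s$, and a smooth partition of unity with $\chi_l=1$ on the $l$th compact set. Then $\sum_l\int\chi_l\Lambda(\mathbf n,\rho^l)\,d\varpi^s$ is as small as we wish.

Finally, write $w^l=w*\rho^l_\varepsilon$. Since $\sum_l\chi_l=1$,
$$\mathcal LJ_\varepsilon w-J_\varepsilon\mathcal Lw=\sum_l\Big[\chi_l\big(\mathcal Lw^l-(\mathcal Lw)*\rho^l_\varepsilon\big)+(w^l-w)\mathcal L\chi_l+\sigma^\top D\chi_l\cdot(\sigma^\top Dw^l-z)\Big].$$
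The last two terms tend to zero in $\|\cdot\|_*$, and (3.4) controls the first. ∎

### 3.2. Smooth approximation and the energy inequality

**Proposition 3.1.** *Let $w$ be an $(F,G)$-supersolution. There are uniformly bounded Borel functions $\phi_j$ on $[0,T]\times S$, smooth in $(t,x)$ with bounded derivatives, such that*
$$\phi_j\to w,\qquad\sigma^\top D\phi_j\to\nabla_\sigma w,\qquad\phi_j(0)\to w(0),\qquad\phi_j(T)\to G$$
*in $L^2$, and $R_j=\partial_t\phi_j+\mathcal L\phi_j+F$ satisfies $R_j^+\to0$ in $L^1(Q)$. If $w$ is a solution, then $R_j\to0$ in $L^1(Q)$.*

*Suppose in addition that $w$ and $G$ do not depend on $a$, and that $F=F(x,a)$ is bounded and continuous in $a$. Then the $\phi_j$ can be taken independent of $a$, with $\sup_aR_j^+\to0$ in $L^1$.*

*Proof.* Extend $w$ by $G$ for $t\ge T$. Let $J=J_\varepsilon$ be as in Lemma 3.1, and let $\vartheta$ be a smooth probability density with compact support in $(0,\tau)$. Put
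$$\phi(t)=\int\vartheta(s-t)\,Jw(s)\,ds.$$
Test (2.5) with $\vartheta(s-t)\rho^l_\varepsilon(x-y)$, multiply by $\chi_l(x)$, and sum over $l$. This gives
$$-\partial_t\phi(t)\ge\int_0^T\vartheta(s-t)\,J(\mathcal Lw+F)(s)\,ds.$$
Therefore
$$\begin{aligned}(\partial_t\phi+\mathcal L\phi+F)(t)\le{}&\int_0^T\vartheta(s-t)\,(\mathcal LJw-J\mathcal Lw)(s)\,ds+\mathcal LJG\int_T^\infty\vartheta(s-t)\,ds\\&+F(t)-\int_0^T\vartheta(s-t)\,JF(s)\,ds,\end{aligned}$$
with equality if $w$ is a solution.

As $\tau\to0$, the upper limit of the norm of the right side is at most $\|\mathcal LJw-J\mathcal Lw\|_*+\|F-JF\|_*$. The last term tends to zero with $\varepsilon$. In the uniform case this holds because $F\in L^1(\mathbb T^d;C(A))$. Let $\tau$, $\varepsilon$ and $\eta$ tend to zero in this order, and take a diagonal sequence. The four convergences in $L^2$ hold in the same iterated limit. ∎

**Lemma 3.2.** *Let $\Phi\in C^2(\mathbb R)$ be convex. Suppose that $u$ is an $(F,G)$-solution, or that $u$ is an $(F,G)$-subsolution and $\Phi$ is nondecreasing. Then, for a.e. $t$,*
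$$\begin{aligned}&\int\Phi(u(t))\,dm+\frac12\int_t^T\!\!\int\Phi''(u)|\nabla_\sigma u|^2\,dm\,ds\\&\qquad\le\int\Phi(G)\,dm+\int_t^T\!\!\int\big[\Phi'(u)(F-q\cdot\nabla_\sigma u)+\kappa\Phi(u)\big]\,dm\,ds.\end{aligned}\tag{3.5}$$
*The same holds for $\Phi(u)=(u^+)^2$, with $\Phi''=2\cdot\mathbf 1_{(0,\infty)}$.*

*Proof.* Take $\phi_j$ from Proposition 3.1, applied to $-u$ and with the sign reversed. The chain rule and (2.3) give (3.5) as an equality for $\phi_j$, with $(F-R_j,\phi_j(T))$ in place of $(F,G)$. In both cases $\limsup_j\iint-\Phi'(\phi_j)R_j\le0$, so we may pass to the limit. The last assertion follows by approximating $\Phi''$ from below. ∎

## 4. Existence and approximation by penalization

For $n\ge0$ and $u\in\mathcal W$, put
$$F_n[u]=f(\cdot,u,\nabla_\sigma u)+n\int_Eh^-(\mathcal H^eu-u,e)\,\lambda(de),$$
where $h^-=\max(-h,0)$. The penalized problem is to find an $(F_n[v_n],g)$-solution $v_n$. In this section $\|\cdot\|$ denotes the norm of $L^2(m)$.

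### 4.1. The penalized equations

**Lemma 4.1.** *For bounded $F$ and $G$ there is a unique $(F,G)$-solution $u$. It satisfies $|u(t)|\le\|G\|_\infty+\int_t^T\|F(s)\|_\infty\,ds$.*

*Proof.* Mollify $F$, $G$ and the coefficients $\sigma,\beta,q$ of (2.2) in $x$, and add $j^{-1}\Delta$ to the operator. The resulting solutions $u^j$ satisfy the stated bound by the maximum principle. Multiplication by $u^j$ bounds $(\sigma^j)^\top Du^j$ in $L^2(Q)$, because $q^j$ and $\operatorname{div}\beta^j$ are uniformly bounded. The coefficients and $\operatorname{div}\beta^j$ converge strongly in $L^2$, so any weak limit is a solution. Uniqueness follows from (3.5) with $\Phi(u)=u^2$ and Gronwall's lemma. ∎

**Lemma 4.2.** *If $u$ is an $(F_n[u],g)$-subsolution and $w$ is an $(F_n[w],g)$-supersolution, then $u\le w$. The penalized problem has a unique solution $v_n$.*

*Proof.* Let $\Delta=u-w$. Since $h^-$ is nondecreasing and Lipschitz, on $\{\Delta>0\}$ we have
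$$F_n[u]-F_n[w]\le C_n\Big(\Delta^++|\nabla_\sigma\Delta|+\int_E\Delta^+(t,\Gamma(\cdot,e))\,\lambda(de)\Big).$$
Apply (3.5) with $\Phi=(\cdot^+)^2$. By (2.1) and Young's inequality, $\|\Delta^+(t)\|^2\le C\int_t^T\|\Delta^+(s)\|^2ds$. Hence $\Delta^+=0$.

For existence, set $u^0=0$ and let $u^{j+1}$ be the $(F_n[u^j],g)$-solution. Since $\|F_n[u](t)\|_\infty\le C_n(1+\|u(t)\|_\infty)$, the $u^j$ are uniformly bounded. Put
$$\Delta^j=u^{j+1}-u^j,\qquad\mathcal E_j=\|\Delta^j\|^2+\|\nabla_\sigma\Delta^j\|^2.$$
By (2.1), $\|F_n[u^j]-F_n[u^{j-1}]\|^2\le C\mathcal E_{j-1}$. So (3.5) and Young's inequality give
$$\|\Delta^j(t)\|^2+\int_t^T\mathcal E_j\,ds\le C\int_t^T\|\Delta^j\|^2ds+\frac12\int_t^T\mathcal E_{j-1}\,ds.$$
Integrate against $Ce^{Ct}dt$ and add the inequality obtained as $t\downarrow0$. This yields $\int_0^Te^{Ct}\mathcal E_j\,dt\le\frac12\int_0^Te^{Ct}\mathcal E_{j-1}\,dt$. Thus $u^j$ and $\nabla_\sigma u^j$ converge in $L^2(Q)$, and the limit solves the penalized problem. ∎

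### 4.2. Convergence and stability

**Theorem 4.1.** *Assume (A1)–(A4). Then $v_n$ increases a.e. to a function $v\in\mathcal W$, and $\nabla_\sigma v_n\to\nabla_\sigma v$ in $L^p(Q)$ for $1\le p<2$. The function $v$ is the minimal weak supersolution of (1.1). Moreover, $v_n(0)\to v(0)$ in $L^1(m)$.*

*Proof.* Lemma 4.2 gives $v_0\le v_n\le v_{n+1}\le w$ for every weak supersolution $w$. So the $v_n$ are uniformly bounded, and their limit $v$ lies below every such $w$.

The function $-v_n$ is a $(\|f\|_\infty,-g)$-subsolution. Inequality (3.5) with $\Phi=\exp$ therefore bounds $\nabla_\sigma v_n$ in $L^2(Q)$, and $v\in\mathcal W$. Next, (3.5) for $v_n$ with $\Phi(u)=-u$ gives
$$n\int_Q\int_Eh^-(\mathcal H^ev_n-v_n,e)\,\lambda(de)\le C.\tag{4.1}$$

For the gradients we use the truncation argument of Boccardo and Murat [6]. By (4.1), $u=v_n-v_k$ is an $(F,0)$-solution with $\|F\|_{L^1}\le C$. For $0<\eta<1$, take $\Phi(u)=\eta(\eta^2+u^2)^{1/2}$ in (3.5). Then $|\Phi'|\le\eta$, and $\Phi''\ge2^{-3/2}$ on $[-\eta,\eta]$. Hence $\int_{\{|u|\le\eta\}}|\nabla_\sigma u|^2\le C\eta$, and
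$$\|\nabla_\sigma u\|_{L^1(Q)}\le C\sqrt\eta+C\,\big|\{|v_n-v_k|>\eta\}\big|^{1/2}.$$
Thus $\nabla_\sigma v_n$ is Cauchy in $L^1$, and so in $L^p$ for $p<2$.

We can now pass to the limit in (2.5), after dropping the nonnegative penalty. Dividing (4.1) by $n$ shows that $v$ satisfies the constraint.

Finally, $v_n(0)\le v(0)$. By (2.6), $\int v_n(0)\,dm\ge\int v_n(t)\,dm-C\sqrt t$ for a.e. $t$. Letting $n\to\infty$ and then $t\downarrow0$ proves the last assertion. ∎

**Proposition 4.1.** *Let $(b^k,\sigma^k,f^k,g^k)$ satisfy the assumptions of Section 2.1, the other data being fixed. Suppose that the sup norms of $b^k,\sigma^k,q^k,\kappa^k,f^k,g^k$ and the Lipschitz constants of $f^k$ are bounded in $k$. Suppose also that $b^k$, $\sigma^k$, $g^k$ and each $f^k(\cdot,y,z)$ converge in measure to $b$, $\sigma$, $g$ and $f(\cdot,y,z)$. Then $v_n^k\to v_n$ in $L^2(Q)$ for every $n$.*

*Under (A4) it follows that $v=\lim_n\lim_kv_n^k$. If the minimal supersolutions $v^k$ exist, then $(v-v^k)^+\to0$ in $L^2(Q)$.*

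*Proof.* Let $\phi_j$ approximate $v_n$ as in Proposition 3.1, and put $R_j^k=\partial_t\phi_j+\mathcal L^k\phi_j+F_n^k[\phi_j]$. Then $\lim_j\lim_k\|R_j^k\|_{L^1}=0$. The functions $v_n^k-\phi_j$ are bounded uniformly in $j$ and $k$. So (3.5) for $\mathcal L^k$ and Gronwall's lemma give
$$\|v_n^k-\phi_j\|_{L^2(Q)}^2\le C_n\big(\|g^k-\phi_j(T)\|^2+\|R_j^k\|_{L^1}\big).$$
Let $k\to\infty$ and then $j\to\infty$. The last assertion follows from $v^k\ge v_n^k$. ∎

### 4.3. The minimal solution of the BSDE

**Theorem 4.2.** *Assume (A1)–(A4), and let $\mathbf X$ be any regular solution of (2.7). Then (2.9)–(2.10) has a minimal solution with $K$ predictable, and almost everywhere*
$$Y_t=v(t,\mathbf X_t),\qquad Z_t=\nabla_\sigma v(t,\mathbf X_{t-}),\qquad U_t(e)=(\mathcal H^ev-v)(t,\mathbf X_{t-}).$$

*Proof.* **1. The penalized BSDE.** Put
$$Z_t^n=\nabla_\sigma v_n(t,\mathbf X_{t-}),\qquad V_t^n(e)=v_n(t,\Gamma(\mathbf X_{t-},e))-v_n(t,\mathbf X_{t-}).$$
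Define $Z$ and $V$ in the same way from $v$.

Apply Itô's formula to $\phi_j(t,\mathbf X_t)$, where $\phi_j$ approximates $v_n$ as in Proposition 3.1. By (2.1) and (2.8), every term converges uniformly in probability. The limit $Y^n$ is bounded and càdlàg, and equals $v_n(t,\mathbf X_t)$ a.e. It satisfies $Y_0^n=v_n(0,\mathbf X_0)$, $Y_T^n=g(\mathbf X_T)$ and
$$dY_t^n=-f(\mathbf X_t,Y_t^n,Z_t^n)\,dt-dK_t^n+Z_t^n\cdot dW_t+\int_EV_t^n(e)\,\mu(dt,de).\tag{4.2}$$
Here $dK_t^n=n\int_Eh^-(U_t^n(e),e)\lambda(de)\,dt$ and $U_t^n(e)=V_t^n(e)+c(\mathbf X_{t-},Y_{t-}^n,Z_t^n,e)$.

**2. Passage to the limit.** The $Y^n$ increase with $n$. For a constant $C$ independent of $n$, the processes $Y_t^n-Ct$ are uniformly bounded supermartingales. Their martingale parts are therefore bounded in $L^2$, and so $Z^n$ is bounded in $L^2(dt\otimes d\mathbf P)$. An increasing limit of càdlàg supermartingales is a.s. càdlàg [12, Theorem VI.18], so $Y=\lim_nY^n$ is càdlàg.

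By Theorem 4.1 and (2.8), $Z^n\to Z$ in measure, and hence weakly in $L^2$. The integrals of $f$ and $V^n$ in (4.2) converge uniformly in probability. Following the weak compactness argument of Peng [24], take convex combinations of the tails of $(Z^n)$ that converge strongly. Along a subsequence, the same combinations of the $K_t^n$ converge a.s., for all $t$ simultaneously, to
$$K_t=Y_0-Y_t-\int_0^tf(\mathbf X_s,Y_s,Z_s)\,ds+\int_0^tZ_s\cdot dW_s+\int_0^t\!\!\int_EV_s(e)\,\mu(ds,de).$$
Thus $K$ is predictable, nondecreasing, càdlàg and square integrable, and (2.9) holds. Since $\mathbf X$ is regular, the constraint on $v$ implies (2.10).

**3. Minimality.** Let $(\tilde Y,\tilde Z,\tilde U,\tilde K)$ be another solution, with jump integrand $\tilde V=\tilde U-c(\mathbf X_-,\tilde Y_-,\tilde Z,\cdot)$. Put $\Delta=Y^n-\tilde Y$, $\bar Z=Z^n-\tilde Z$ and $\bar V=V^n-\tilde V$. Since $h^-(\tilde U(e),e)=0$, on $\{\Delta>0\}$ the difference $\bar F$ of the two penalized drivers satisfies
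$$\bar F\le C_n\Big(\Delta+|\bar Z|+\int_E(\Delta+\bar V)^+d\lambda\Big).$$
Apply the Itô–Meyer formula to $\Phi(\Delta)=(\Delta^+)^2$. The contribution of $\tilde K$ is nonnegative because $\Phi$ is nondecreasing. Therefore
$$\mathbf E\Phi(\Delta_t)\le\mathbf E\int_t^T\Big(2\Delta^+\bar F-\mathbf 1_{\{\Delta>0\}}|\bar Z|^2-\int_E\big[\Phi(\Delta+\bar V)-\Phi(\Delta)\big]d\lambda\Big)ds.$$
By Young's inequality, the right side is at most $C\int_t^T\mathbf E\Phi(\Delta_s)\,ds$. Hence $Y^n\le\tilde Y$ for all $n$, and $Y\le\tilde Y$. ∎

**Remark 4.1.** If $b$ and $\sigma$ are Lipschitz, the solution of (2.7) with initial law $m$ is unique in law, and hence regular. Theorem 4.2 then applies to the BSDE of [19] itself. It gives an analytic description of the minimal solution without the continuity, convexity and strict supersolution hypotheses used in [19, Section 4]. That description is by minimality, not by a viscosity comparison principle.

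## 5. Relation with Hamilton–Jacobi–Bellman equations

Assume (A1)–(A3). Let $g=g(x)$ and $f=f(x,a)$ be bounded and Borel, with $f$ continuous in $a$. As in [20], take
$$E=A,\qquad\lambda=\lambda_0,\qquad\Gamma((x,a),e)=(x,e),\qquad c=0,\qquad h(u,e)=-u.$$
Then (2.1) and (A4) hold. The constraint reads $w(t,x,e)\le w(t,x,a)$ a.e., which means that $w$ does not depend on $a$. We call the weak supersolutions in this case *weak supersolutions of (1.2)*, and we denote the minimal one by $v$. For smooth $\phi$, write
$$H[\phi]=\max_{a\in A}\big[\mathcal L^a\phi+f(\cdot,a)\big].$$

### 5.1. The control problem

A *regular control* is a progressively measurable $A$-valued process $\alpha$, on any filtered space carrying a Brownian motion, together with a regular solution of
$$dX_t=b(X_t,\alpha_t)\,dt+\sigma(X_t,\alpha_t)\,dW_t.$$
Only $X$ is required to be regular. The action may be any Borel function of the state, or of its past.

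**Theorem 5.1.** (i) *A bounded function $w$ is a weak supersolution of (1.2) if and only if there are uniformly bounded $\phi_j\in C^\infty([0,T]\times\mathbb T^d)$ such that*
$$\phi_j\to w,\qquad(\partial_t\phi_j+H[\phi_j])^+\to0,\qquad(g-\phi_j(T))^+\to0\qquad\text{in }L^1.\tag{5.1}$$
*In particular, $v$ depends only on $g$ and the Hamiltonian, up to null sets in $x$. It depends neither on $\lambda_0$ nor on the representation of the Hamiltonian by $(A,b,\sigma,f)$.*

(ii) *For every probability density $p_0$ on $\mathbb T^d$,*
$$\int v(0,x)\,p_0(x)\,dx=\sup\mathbf E\Big[g(X_T)+\int_0^Tf(X_t,\alpha_t)\,dt\Big],\tag{5.2}$$
*where the supremum is over all regular controls with initial density $p_0$. It is unchanged if one admits only those that switch finitely often.*

*Proof.* (i) Necessity is the last part of Proposition 3.1. Conversely, assume (5.1) and put $r_j=(\partial_t\phi_j+H[\phi_j])^+$. Then $\phi_j$ is an $(f-r_j,\phi_j(T))$-supersolution. Inequality (3.5) for $-\phi_j$ with $\Phi=\exp$ bounds $\sigma^\top D\phi_j$ in $L^2(Q)$. So $w\in\mathcal W$, and (2.5) passes to the weak limit.

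(ii) Take $\phi_j$ for $v$ from the last part of Proposition 3.1, and define $r_j$ as above. Given a regular control and $\eta>0$, let
$$\tau_j=T\wedge\inf\Big\{t:\int_0^tr_j(s,X_s)\,ds\ge\eta\Big\}.$$
Itô's formula gives
$$\mathbf E\Big[\phi_j(\tau_j,X_{\tau_j})+\int_0^{\tau_j}f(X_t,\alpha_t)\,dt\Big]\le\mathbf E\phi_j(0,X_0)+\eta.$$
By (2.8), $\mathbf P(\tau_j<T)\to0$. The $\phi_j$ are uniformly bounded, and $X_0$ and $X_T$ have densities. Letting $j\to\infty$ and then $\eta\to0$ proves "$\ge$" in (5.2).

For the reverse inequality, take $(X,I)$ from Lemma 2.1 and $Y^n$, $V^n$ from (4.2). Put $\nu_t(e)=n\mathbf 1_{\{V_t^n(e)>0\}}$. Multiply $\mathbf P$ by $p_0(X_0)$ and by the Doléans-Dade exponential of $\iint(\nu-1)\,(\mu(dt,de)-\lambda_0(de)dt)$, which is a martingale because $\nu$ is bounded.

Under the new probability $\mathbf P^\nu$, the process $W$ is still a Brownian motion, $\mu$ has compensator $\nu_t(e)\lambda_0(de)dt$, and $I$ is a regular control with finitely many switches. Since
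$$dK_t^n=\int_AV_t^n(e)\,\nu_t(e)\,\lambda_0(de)\,dt,$$
the bounded process $Y_t^n+\int_0^tf(X_s,I_s)\,ds$ is a $\mathbf P^\nu$-martingale. The payoff of this control is therefore $\int v_n(0)\,p_0\,dm$. By Theorem 4.1 and boundedness, it tends to the left side of (5.2). ∎

### 5.2. Uniqueness result

Minimality is a global property. The following condition is local, and takes the place of the viscosity subsolution property.

**Definition 5.1.** A weak supersolution $w$ of (1.2) is a *weak solution* if every point of $[0,T]\times\mathbb T^d$ has a relatively open neighborhood $O$ with the following property: each weak supersolution that equals $w$ a.e. outside $O$ is at least $w$ a.e.

**Theorem 5.2.** *The function $v$ is the unique weak solution of (1.2).*

*Proof.* Being minimal, $v$ is a weak solution.

We next show that the minimum of two weak supersolutions is a weak supersolution. Let $\phi_j$ and $\phi_j'$ approximate them as in (5.1). The function
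$$\Psi_j(s,s')=\tfrac12\Big(s+s'-\sqrt{(s-s')^2+j^{-2}}\Big)$$
is concave, and its partial derivatives are nonnegative with sum one. By the chain rule, $\Psi_j(\phi_j,\phi_j')$ satisfies (5.1) for the minimum, and Theorem 5.1(i) applies.

Suppose now that $w\ne v$ is a weak solution. Since $w\ge v$, for small $\eta>0$ we have
$$M=\operatorname{ess\,sup}\big(w-v-\eta(T-t)\big)>0.$$
By compactness, there is a point such that the essential supremum over each of its neighborhoods equals $M$. Let $O$ be the neighborhood of this point given by Definition 5.1. Choose a smooth $\chi$, supported in $O$, with $0\le\chi\le1$ and $\chi=1$ near the point.

Take $0<\varepsilon\le M$ with $\varepsilon\sup|\partial_t\chi+\mathcal L^a\chi|\le\eta$. Then
$$\tilde v=v+\eta(T-t)+M-\varepsilon\chi$$
is a weak supersolution, and so is $w\wedge\tilde v$. The latter equals $w$ outside $O$ and is smaller than $w$ on a set of positive measure. This contradicts the choice of $O$. ∎

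## 6. Some counterexamples

In this section $d=2$, $\sigma=0$ and $f=0$. The action set $A$ is the closed unit ball of $\mathbb R^2\times\mathbb R^2\times\mathbb R$, with elements $a=(a^0,a^1,a^2)$.

**Theorem 6.1.** *Each of the following situations occurs for some bounded $b$ that is linear in $a$ and divergence-free in $x$.*

(i) *The field $b$ lies in $W^{1,p}$ for every $p<\infty$, $g$ is smooth, and (1.2) has a continuum of continuous viscosity solutions equal to $g$ at time $T$. Moreover, there are two sequences of smooth divergence-free fields, both converging to $b$ in every $W^{1,p}$, $p<\infty$, whose value functions stay a fixed distance apart on an open set.*

(ii) *The field $b$ lies in $W^{1,1}$, and some control whose densities are bounded in every $L^p$, $p<\infty$, earns more than the left side of (5.2).*

(iii) *The field $b$ lies in $W^{s,1}$ for every $s<1$, and the transport equation of each $b(\cdot,a)$ has unique bounded solutions. Yet some control with bounded densities earns more than $\int w(0)\,p_0\,dx$ for some weak supersolution $w$.*

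*Proof.* **The construction.** We use cellular flows that accumulate on lines, of a kind familiar from the study of normal traces, to embed a one-dimensional velocity in an incompressible control system.

Let $\mathcal C\subset\mathbb T^1$ be closed, nonempty and null, and put $\delta=\operatorname{dist}(x_1,\mathcal C)$. Cover each component of the complement by a two-sided sequence of open intervals. We require that only consecutive intervals meet, and that the length $\ell_i$ of each interval be comparable to $\delta$ on it. Color the intervals alternately by $\iota(i)\in\{0,1\}$. Let $(\chi_i)$ be a subordinate partition of unity with $|\chi_i^{(k)}|\le C\ell_i^{-k}$ for $k\le2$.

For a function $\Omega$ to be chosen, put
$$\omega_i=\Omega(\ell_i)\chi_i,\qquad\omega=\Big(\sum_i\omega_i^2\Big)^{1/2},\qquad n_i=2\pi\lceil1/\ell_i\rceil,$$
$$\psi_i(x,a)=\frac{\omega_i(x_1)}{n_i}\;a^{\iota(i)}\cdot(\sin n_ix_2,\,-\cos n_ix_2),\qquad b=\sum_i(\partial_2\psi_i,\,-\partial_1\psi_i).$$
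For the three choices of $\Omega$ below, $\omega$ is comparable to $\Omega(\delta)$ off $\mathcal C$. There we also have
$$|b|\le C\,\Omega(\delta),\qquad|Db|\le C\,\Omega(\delta)/\delta.$$
The finite partial sums $b^k$ are smooth and divergence-free, and converge boundedly to $b$. They converge in $W^{1,p}$ whenever $\Omega(\delta)/\delta\in L^p$.

At each point, at most one interval of each color is active. Hence
$$\max_{a\in A}\,b(x,a)\cdot(p,0)=\omega(x_1)\,|p|.\tag{6.1}$$
The feedback $a^{\iota(i)}=(\omega_i/\omega)(\cos n_ix_2,\sin n_ix_2)$ produces exactly the velocity $(\omega(x_1),0)$.

**(i)** Take $\Omega(r)=r\log^2(e/r)$. Let $\mathcal C\subset[0,e^{-1}]$ be the symmetric Cantor set whose $k$th stage consists of $2^k$ intervals of length $\exp(-3^k)$. Then $\log(e/\delta)$ lies in every $L^p$, $p<\infty$, so $b$ has the stated regularity. A gap of length $\ell$ contributes at most $C/\log(e/\ell)$ to $\int dx_1/\omega$. This integral is therefore finite, since $\sum_k(2/3)^k<\infty$.

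We now use the one-dimensional nonuniqueness mechanism of Crandall and Lions [9]. Let $\varkappa$ be an atomless probability with support $\mathcal C$. For $s\ge0$, let $d_s$ be the length distance on $\mathbb T^1$ defined by the measure $dx_1/\omega+s\varkappa$. Choose a smooth $g=g(x_1)$ that is strictly increasing near $0$, and set
$$u_s(t,x)=\max\{g(y):d_s(x_1,y)\le T-t\}.$$
Each $u_s$ is continuous and equals $g$ at time $T$. A test function touching $u_s$ has zero derivative in $x_2$ at the contact point. By (6.1), it therefore suffices to verify the equation $-\partial_tu-\omega|\partial_1u|=0$.

The function $u_s$ is constant along the curve that runs at unit $d_s$-speed to a maximizer and then rests. This curve satisfies $|\dot y|\le\omega(y)$, which gives the subsolution property.

Also, $u_s$ is nonincreasing along every curve of $d_s$-speed at most one. Off $\mathcal C$, such curves include the local solutions of $\dot y=\pm\omega(y)$. On $\mathcal C$, where $\omega=0$, we use the constant curve. This gives the supersolution property. At $x_1=0$ and for $t<T$ close to $T$, $u_s$ is strictly decreasing in $s$, so these solutions are distinct.

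The first approximating sequence is $b^k$. It vanishes near $\{x_1=0\}$. Its value function is therefore at most $g(0)$ when $x_1<0$ is close to $0$ and $t$ is close to $T$.

The second sequence is $b^k+\varepsilon_k(a^2,0)$. Here $\varepsilon_k\to0$ is the supremum of $(\sum\omega_i^2)^{1/2}$, the sum running over the indices omitted from $b^k$. For this field the maximal horizontal speed is at least $\omega$, so its value function is at least $u_0$. Since $u_0$ is continuous and $u_0(t,0,x_2)>g(0)$ for $t<T$, the two sequences stay apart on an open set.

**(ii) and (iii)** Take $\mathcal C=\{0,1/2\}$ and $g=\mathbf 1_{(0,1/2)}(x_1)$. The field $gb$ is a bounded limit of divergence-free partial sums, so $w=g$ is a weak supersolution. Let $p_0$ be uniform on $\{g=0\}$. Then $\int w(0)\,p_0\,dx=0$.

Use the feedback described after (6.1), and cross $\mathcal C$ without stopping. This flow preserves the measure $dx/\omega$, so its densities are at most $C/\omega$. Its payoff is positive for small $T$.

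For (ii), choose $\Omega(r)=\log^{-2}(e/r)$. Then $\Omega(\delta)/\delta\in L^1$, and $1/\omega$ lies in every $L^p$, $p<\infty$. Since $v\le w$, the claim follows.

For (iii), choose $\Omega=1$. The densities are then bounded. The estimate $\|b(\cdot+\xi)-b\|_{L^1}\le C|\xi|\log(e/|\xi|)$ for small $\xi$ gives the fractional regularity.

It remains to prove linear uniqueness in (iii). Fix $a$, and let $u$ be a bounded solution of $\partial_tu+\operatorname{div}(bu)=0$ with zero initial data. The stream function $\psi=\sum_i\psi_i$ is Lipschitz, vanishes on $\mathcal C\times\mathbb T^1$, and satisfies $b\cdot D\psi=0$. For smooth $\chi$ vanishing near $0$, the function $u\chi(\psi)$ is thus a solution supported in a compact set near which $b$ is smooth. It must vanish. Hence $u=0$ on $\{\psi\ne0\}$. Since $b=0$ a.e. on $\{\psi=0\}$, we get $bu=0$, and therefore $u=0$. ∎

## References

[1] Alberti, G. (1993). Rank one property for derivatives of functions with bounded variation. *Proc. Roy. Soc. Edinburgh Sect. A* **123** 239–274.

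[2] Ambrosio, L. (2004). Transport equation and Cauchy problem for BV vector fields. *Invent. Math.* **158** 227–260.

[3] Bally, V. and Matoussi, A. (2001). Weak solutions for SPDEs and backward doubly stochastic differential equations. *J. Theoret. Probab.* **14** 125–164.

[4] Becherer, D., Perkowski, N., Sun, Y. and Villanueva Mariz, C. (2026). Viscosity solutions for singular HJB equations: BSDE representations and stochastic control. arXiv:2609.13828.

[5] Bensoussan, A. and Lions, J.-L. (1984). *Impulse Control and Quasi-Variational Inequalities*. Gauthier-Villars, Paris.

[6] Boccardo, L. and Murat, F. (1992). Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. *Nonlinear Anal.* **19** 581–597.

[7] Bouchut, F. (2001). Renormalized solutions to the Vlasov equation with coefficients of bounded variation. *Arch. Ration. Mech. Anal.* **157** 75–90.

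[8] Camilli, F. and Siconolfi, A. (2003). Hamilton–Jacobi equations with measurable dependence on the state variable. *Adv. Differential Equations* **8** 733–768.

[9] Crandall, M. G. and Lions, P.-L. (1983). Viscosity solutions of Hamilton–Jacobi equations. *Trans. Amer. Math. Soc.* **277** 1–42.

[10] Criens, D., Park, H. and Park, J. (2026). Stochastic control representations for extremal solutions of HJB Dirichlet problems with measurable coefficients. arXiv:2611.21092.

[11] de Feo, F. (2025). Stochastic optimal control with measurable coefficients and applications. arXiv:2502.02352.

[12] Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B*. North-Holland, Amsterdam.

[13] DiPerna, R. J. and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* **98** 511–547.

[14] Du, K. and Wei, Q. (2025). Optimal control of SDEs with merely measurable drift: an HJB approach. arXiv:2509.01054.

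[15] Fang, S., Luo, D. and Thalmaier, A. (2010). Stochastic differential equations with coefficients in Sobolev spaces. *J. Funct. Anal.* **259** 1129–1168.

[16] Figalli, A. (2008). Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. *J. Funct. Anal.* **254** 109–153.

[17] Fleming, W. H. and Vermes, D. (1989). Convex duality approach to the optimal control of diffusions. *SIAM J. Control Optim.* **27** 1136–1155.

[18] Fuglede, B. (1957). Extremal length and functional completion. *Acta Math.* **98** 171–219.

[19] Kharroubi, I., Ma, J., Pham, H. and Zhang, J. (2010). Backward SDEs with constrained jumps and quasi-variational inequalities. *Ann. Probab.* **38** 794–840.

[20] Kharroubi, I. and Pham, H. (2015). Feynman–Kac representation for Hamilton–Jacobi–Bellman IPDE. *Ann. Probab.* **43** 1823–1865.

[21] Le Bris, C. and Lions, P.-L. (2008). Existence and uniqueness of solutions to Fokker–Planck type equations with irregular coefficients. *Comm. Partial Differential Equations* **33** 1272–1317.

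[22] Lions, P.-L. (1983). On the Hamilton–Jacobi–Bellman equations. *Acta Appl. Math.* **1** 17–41.

[23] Matoussi, A. and Xu, M. (2007). Sobolev solution for semilinear PDE with obstacle under monotonicity condition. arXiv:0704.1414.

[24] Peng, S. (1999). Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type. *Probab. Theory Related Fields* **113** 473–499.

[25] Trevisan, D. (2016). Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. *Electron. J. Probab.* **21**, no. 22.

[26] Zhang, X. (2010). Well-posedness and large deviation for degenerate SDEs with Sobolev coefficients. arXiv:1002.4297.
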